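\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\name}[1]{{\bf #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\emp}{\varnothing}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
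\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title[Inverse VOAs and the Yang-Baxter equation]{Inverse vertex operator algebras, the modified Yang-Baxter equation and the Delannoy category}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we attach to every vertex operator algebra (VOA) $W$ of CFT-type an inverse $W^{-1}$. It is a VOA of the opposite central charge, and it is simple and self-dual whenever $W$ is. We use it to give an explicit skewsymmetric solution of the modified vertex operator Yang-Baxter equation in the simple VOA $W^{-1}\ot W\ot W^{-1}$. In contrast to the Belavin-Drinfeld theory for Lie algebras, the positive and negative parts of this solution are simple algebras, so it does not come from any grading. We also show that $W\ot W^{-1}$ is a free Rota-Baxter VOA. We then determine the symmetry behind these solutions. By computing their conformal blocks in genus zero, we prove that a natural family of $W^{-1}$-modules forms a vertex tensor category equivalent to the Delannoy category of Harman, Snowden and Snyder. Thus a simple self-dual VOA can have a rigid symmetric category of modules that is not the representation category of any group or supergroup.
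\end{abstract}

\subjclass[2020]{17B69, 17B38, 18M20, 81R10}
\keywords{Vertex operator algebra, modified Yang-Baxter equation, Rota-Baxter operator, mixable shuffle, conformal block, Delannoy category}

\maketitle
\tableofcontents

\section{Introduction}

This paper constructs a new class of simple vertex operator algebras, together with solutions of the modified Yang-Baxter equation on them. These solutions are shown to be governed by a tensor category that does not come from a group.

\subsection{Yang-Baxter equations and triangular decompositions}

\subsubsection{Lie algebras}
Semenov-Tian-Shansky~\cite{S} observed that a splitting of a Lie algebra into two subalgebras solves the operator form of the modified Yang-Baxter equation. For simple Lie algebras, the skewsymmetric solutions were classified by Belavin and Drinfeld~\cite{BD}. Each of them is attached to a triangular decomposition $\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$, and thus to an ordering of the root lattice.

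\subsubsection{Vertex operator algebras}
For vertex operator algebras (VOAs), the operator form of the equation is due to Xu~\cite{X}. Bai, Guo and Liu~\cite{BGL} found a tensor form, the vertex operator Yang-Baxter equation (VOYBE), as a step toward a bialgebra theory. Rota-Baxter operators (RBOs) of arbitrary weight were studied in~\cite{BGLW}. The basic examples on simple VOAs again come from ordered lattices, and they led to the Borel-type and parabolic-type subalgebras of~\cite{Liu}.

\subsection{Symmetries of vertex operator algebras}
If a compact group $G$ acts faithfully on a simple VOA $V$, then the $V^G$-modules occurring in $V$ are indexed by the representations of $G$~\cite{DLM}. When tensor products exist, they form a symmetric tensor category equivalent to $\mathrm{Rep}\,G$~\cite{Mc}. A grading by a lattice is the case of a torus. Conversely, a rigid symmetric tensor category over $\C$ comes from a group or a supergroup if it is unitary~\cite{DR}, or if the lengths of tensor powers grow at most exponentially~\cite{De}.

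The Delannoy category~\cite{HS,HSS} is a semisimple rigid symmetric tensor category that satisfies neither condition. It is built from the ordered set $\R$ by integration against the Euler characteristic, for which an open interval has measure $-1$.

\subsection{Solutions beyond gradings}

\subsubsection{Challenges and motivations}
It is natural to ask whether the Belavin-Drinfeld picture persists for simple VOAs, that is, whether every triangular decomposition comes from an ordered grading. A closely related question is whether every rigid symmetric category of modules over a simple self-dual VOA comes from a group or a supergroup. We answer both questions negatively.

There are two difficulties. First, the equation couples all levels of a VOA, so a solution cannot be read off from the Lie algebra on the first level. Second, the usual constructions of free Rota-Baxter algebras produce infinite-dimensional weight spaces.

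\subsubsection{Our approach}
We consider ordered sums of operators along a chain $W^{\ot N}$ and then put $N=-1$. This removes the second difficulty. Write $W=\C\vac\oplus W_+$ and $\ch W=\sum_n(\dim W_n)q^n$.

\begin{mainthm}\label{thm:A}
Let $W$ be a VOA of CFT-type with central charge $c$. Then $\bigoplus_{k\ge0}W_+^{\ot k}$ is naturally a VOA of CFT-type, denoted by $W^{-1}$, with central charge $-c$ and $\ch W^{-1}=1/(2-\ch W)$. If $W$ is simple and self-dual, then so is $W^{-1}$.
\end{mainthm}

Now let $W\neq\C\vac$ be simple and self-dual. Put $H=W^{-1}$ and $V^{(n)}=H\ot(W\ot H)^{\ot n}$. Each $V^{(n)}$ is a simple VOA into which $H$ embeds conformally.

\begin{mainthm}\label{thm:B}
The tensor \eqref{eq:r} is a skewsymmetric solution of the $H$-modified VOYBE in $V=V^{(1)}$. In the resulting triangular decomposition $V=V^-\oplus H\oplus V^+$, the summands $V^\pm$ are irreducible $H$-modules and simple vertex algebras without vacuum. There is no grading of $V$ by an ordered abelian group whose positive part contains $V^+$.
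\end{mainthm}

\begin{mainthm}\label{thm:C}
The $H$-modules $V^{(n)}$ are completely reducible. The finite direct sums of their submodules form a vertex tensor category, which is symmetric and is equivalent to the Delannoy category. Under this equivalence, the solution in Theorem~\ref{thm:B} is the integral operator with kernel $\sgn(y-x)$.
\end{mainthm}

The main step for Theorem~\ref{thm:C} is to show that there are no intertwining operators besides the evident ones. No rationality or cofiniteness is assumed. We use instead a density theorem for the operators defined by rational functions on the sphere (Proposition~\ref{prop:dense}).

Several ingredients are borrowed. The product on $W^{-1}$ is modeled on the mixable shuffle product of Guo and Keigher~\cite{GK} and the quasi-shuffle product of Hoffman~\cite{Ho}. The use of chains follows Rota~\cite{Ro}, and evaluation at $N=-1$ is an instance of combinatorial reciprocity~\cite{St}. The decomposition of $V$ imitates the decomposition of step functions by half-open intervals in~\cite{HSS}. The closest VOA constructions are the large $N$ limits of permutation orbifolds~\cite{BKM,GeK}. As noted in~\cite{BKM}, the order-preserving group is not reached by the obvious finite approximation, because a finite chain has no symmetries. One may regard $W^{-1}$ as a permutation orbifold for this group.

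We do not classify all solutions, and we do not decide whether the unmodified VOYBE has a nonzero solution in some simple VOA. Theorem~\ref{thm:C} concerns a full subcategory of $H$-modules, and tensor products are taken in that subcategory.

\subsection{Outline of the paper}
Section~\ref{s:eq} introduces the modified VOYBE and relates it to triangular decompositions. Section~\ref{s:inv} constructs $W^{-1}$ and proves Theorem~\ref{thm:A}. Section~\ref{s:sol} proves Theorem~\ref{thm:B} and shows that inverse VOAs are forced to appear in a natural class of splittings (Theorem~\ref{thm:free}). Section~\ref{s:del} computes the conformal blocks (Theorem~\ref{thm:blocks}) and deduces Theorem~\ref{thm:C}, in the precise form of Theorem~\ref{thm:del}.

\smallskip
\noindent{\bf Conventions.} All vector spaces are complex, $0\in\N$, and $[N]=\{1,\dots,N\}$. We put $\sgn(0)=0$.

\section{The modified vertex operator Yang-Baxter equation}\label{s:eq}

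We collect the facts on VOAs that will be used, and then formulate the equation to be solved.

\subsection{Self-dual vertex operator algebras}
We follow~\cite{FHL,LL}. The operators $a_n$ in $Y(a,z)=\sum_na_nz^{-n-1}$ are called \name{modes}, and $Da=a_{-2}\vac$. An $\N$-graded vertex algebra $W$ with finite-dimensional weight spaces is of \name{CFT-type} if $W_0=\C\vac$. Then $W_+=\bigoplus_{n>0}W_n$, and $\ep:W\to\C$ denotes the coefficient of $\vac$.

A \name{subalgebra} is a $D$-stable subspace closed under all products. It need not contain $\vac$. It is \name{simple} if its product is nonzero and no nonzero proper subspace is stable under its modes.

For a VOA put $Y^\circ(a,z)=Y(e^{zL(1)}(-z^{-2})^{L(0)}a,z^{-1})$. A bilinear form is \name{invariant} if $(Y(a,z)u,v)=(u,Y^\circ(a,z)v)$. By~\cite{Li}, a VOA $U$ of CFT-type has an invariant form with $(\vac,\vac)=1$ if and only if $L(1)U_1=0$. This form is symmetric, $(a,v)$ is the constant term of $\ep(Y^\circ(a,z)v)$, and the form is nondegenerate if and only if $U$ is simple. From now on, a \name{self-dual VOA} means a simple VOA of CFT-type equipped with this form. Tensor products of self-dual VOAs are self-dual.

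\begin{lm}\label{lm:basic}
Let $U$ be a VOA and $F\subset U$ a finite-dimensional subspace.
\begin{enumerate}
\item On $F$, the operator $a_mb_n$ is a linear combination of operators $(a_ib)_j$.
\item If $U$ is simple, every linear map $F\to U$ is the restriction of a finite sum of modes.
\item If $U$ is simple and $a,b\ne0$, then $Y(a,z)b\neq0$.
\end{enumerate}
\end{lm}
Part (1) is \cite[Prop.~4.5.7]{LL}. Part (2) follows from (1) and the Jacobson density theorem. Part (3) is \cite[Prop.~11.9]{DL}.

\subsection{The equation and its triangular decompositions}
Let $V$ be a self-dual VOA. As in~\cite{BGL}, a skewsymmetric tensor $r=\sum\alpha\ot\beta\in\prod_nV_n\ot V_n$ corresponds to the level-preserving skew-adjoint operator $R(a)=\sum\alpha\,(a,\beta)$. It is shown there that the Yang-Baxter tensor $r_{12}\cdot_zr_{13}-r_{23}\cdot_zr_{12}+r_{13}\cdot_zr_{23}$, contracted with $b\ot a$ in its last two factors, equals
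\[
[[R,R]](a,z)b:=Y(Ra,z)Rb-R\big(Y(Ra,z)b+Y(a,z)Rb\big).
\]
The VOYBE is $[[R,R]]=0$, and the modified equation of Xu~\cite{X} is $[[R,R]]=-Y$. The latter has no skewsymmetric solution, since skewsymmetry forces $R\vac=0$. We therefore correct it by a subalgebra, as is done for dynamical $r$-matrices~\cite{AM}. For a Cartan subalgebra of a Lie algebra the corresponding correction is zero.

\begin{df}
Let $H\subset V$ be a self-dual subVOA with the same Virasoro element, and let $E:V\to H$ be the orthogonal projection. The \name{$H$-modified VOYBE} is
\begin{equation}\label{eq:mybe}
[[R,R]](a,z)b=Y(Ea,z)Eb-Y(a,z)b,\qquad a,b\in V.
\end{equation}
A \name{triangular decomposition} is a decomposition $V=V^-\oplus H\oplus V^+$ in which $V^\pm$ are isotropic subalgebras and are $H$-submodules orthogonal to $H$.
\end{df}

For $H=V$, equation \eqref{eq:mybe} is the VOYBE.

\begin{prop}\label{prop:tri}
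Skewsymmetric solutions of \eqref{eq:mybe} with $R(H)=0$ correspond bijectively to triangular decompositions, by the rule $R|_{V^\pm}=\pm\Id$.
\end{prop}
\begin{proof}
Let $R$ be such a solution. Taking $b=\vac$ and $z=0$ gives $R^2=\Id-E$. Hence $H^\perp$ is the sum of the eigenspaces $V^\pm$, which are isotropic because $R$ is skew-adjoint.

For any operator of this shape, \eqref{eq:mybe} holds automatically when $a,b\in H$, and when $a\in V^\pm$, $b\in V^\mp$. If one of $a,b$ lies in $V^\pm$ and the other lies in $V^\pm$ or in $H$, then \eqref{eq:mybe} says that $Y(a,z)b\in V^\pm((z))$. By skewsymmetry of $Y$, these conditions mean that $V^\pm$ are subalgebras and $H$-submodules.
\end{proof}

Whenever $V=A\oplus B$ is a sum of two subalgebras, the projection $P$ onto $B$ is an \name{RBO of weight $-1$}:
\begin{equation}\label{eq:rb}
Y(Px,z)Py=P\big(Y(Px,z)y+Y(x,z)Py-Y(x,z)y\big).
\end{equation}
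Then $\Id-2P$ solves Xu's equation. This applies in particular to $A=V^+$ and $B=V^-\oplus H$.

\begin{example}
Let $V=\bigoplus_\gamma V^\gamma$ be a grading of the vertex algebra $V$ by a totally ordered abelian group, with $\omega\in V^0$. Then $H=V^0$ and $V^\pm=\bigoplus_{\pm\gamma>0}V^\gamma$ form a triangular decomposition.
\end{example}

\section{The inverse of a vertex operator algebra}\label{s:inv}

In this section $W$ is a vertex algebra of CFT-type. We first make the space of words in $W$ into a vertex algebra, and then pass to a quotient with finite-dimensional weight spaces.

\subsection{The mixable shuffle vertex algebra}
Let $T(W)=\bigoplus_{k\ge0}W^{\ot k}$. Pure tensors are written as words $w_1|\cdots|w_k$, the bar also denotes concatenation, and $\emp$ is the empty word.

We call $W^{\ot N}$ a \name{chain} and its factors \name{sites}. For $v\in W^{\ot l}$ and $J\subset[N]$ with $|J|=l$, let $v^J\in W^{\ot N}$ have the letters of $v$ in order at the sites in $J$, and $\vac$ elsewhere. For $\xi\in\End(W^{\ot k})$ and $|I|=k$, let $\xi^I$ be $\xi$ acting at the sites in $I$. Define
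\begin{equation}\label{eq:defs}
\pi_N(v)=\sum_{J\subset[N]}v^J,\qquad
\rho_N(\xi)=\sum_{I\subset[N]}\xi^I,\qquad
\rho(\xi)v=\sum_{s\ge0}\ \sum_{I\cup J=[s]}\xi^Iv^J\in T(W),
\end{equation}
where always $|I|=k$ and $|J|=l$. Grouping the pairs $(I,J)$ in $[N]$ by their union gives
\begin{equation}\label{eq:inter}
\pi_N\,\rho(\xi)=\rho_N(\xi)\,\pi_N.
\end{equation}
The maps $\pi_N$, $N\in\N$, are jointly injective. Indeed, if the shortest nonzero component of $v$ has length $l$, then $\pi_l(v)$ is that component.

For $u\in W^{\ot k}$ let $u(n)$ be its $n$-th mode in the vertex algebra $W^{\ot k}$. Define $u_n=\rho(u(n))$ on $T(W)$.

\begin{lm}\label{lm:T}
With these modes, $T(W)$ is a vertex algebra with vacuum $\emp$, and every $\pi_N$ is a homomorphism. For $a,b\in W$ and $u,v\in T(W)$,
\begin{equation}\label{eq:rec}
Y(a|u,z)(b|v)=b\,\big|\,Y(a|u,z)v+e^{zD}a\,\big|\,Y(u,z)(b|v)+Y(a,z)b\,\big|\,Y(u,z)v.
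\end{equation}
\end{lm}
\begin{proof}
The $n$-th mode of $u^I$ is $u(n)^I$. So \eqref{eq:inter} gives $\pi_N(u_nv)=\pi_N(u)_n\pi_N(v)$. Truncation holds because the sum defining $\rho(\xi)v$ is finite. The other axioms hold in each $W^{\ot N}$, and hence in $T(W)$ by joint injectivity. The three terms of \eqref{eq:rec} correspond to $1\in J\setminus I$, $1\in I\setminus J$ and $1\in I\cap J$.
\end{proof}

\subsection{A chain of length $-1$}
The weight zero space of $T(W)$ contains all words $\vac|\cdots|\vac$. To cut it down, let
\[
\cJ=\mathrm{span}\{\,u|\vac|v+u|v\ :\ u,v\in T(W)\,\}.
\]

\begin{lm}\label{lm:J}
The subspace $\cJ$ is an ideal of $T(W)$.
\end{lm}
\begin{proof}
The modes and the translation operator $\rho(D)$ all have the form $\rho(\xi)$. So it suffices to show $\rho(\xi)\cJ\subset\cJ$. The vector $\rho(\xi)v$ depends only on the restriction of $\xi$ to $F^{\ot k}$, where $F$ is spanned by $\vac$ and the letters of $v$. We may therefore assume $\xi=\xi_1\ot\cdots\ot\xi_k$. Put
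\[
\Sigma=\sum_{i=1}^k\rho(\xi_{<i})u\,\big|\,\xi_i\vac\,\big|\,\rho(\xi_{>i})v,
\]
where $\xi_{<i}=\xi_1\ot\cdots\ot\xi_{i-1}$, and so on. Then
\begin{align*}
\rho(\xi)(u|\vac|v)&=\sum_{i=0}^k\rho(\xi_{\le i})u\,\big|\,\vac\,\big|\,\rho(\xi_{>i})v+\Sigma,\\
\rho(\xi)(u|v)&=\sum_{i=0}^k\rho(\xi_{\le i})u\,\big|\,\rho(\xi_{>i})v-\Sigma.
\end{align*}
The first formula separates the terms according to whether some $\xi_i$ acts on the displayed $\vac$. For the second, consider a term of the left side in which exactly $d$ operators act strictly after all letters of $u$ and strictly before all letters of $v$. It occurs $d+1$ times in the sum and $d$ times in $\Sigma$. Adding the two formulas gives an element of $\cJ$.
\end{proof}

\begin{df}
The \name{inverse} of $W$ is the vertex algebra $W^{-1}=T(W)/\cJ$. The class of $v$ is denoted by $\bar v$, or just by $v$.
\end{df}

Thus a letter $\vac$ may be deleted at the cost of a sign, and $W^{-1}\cong\bigoplus_kW_+^{\ot k}$ as a graded space. For a word $v$ of length $l$ we have
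\[
\ep(\pi_Nv)=\binom Nl\prod_j\ep(v_j),\qquad \ep(\bar v)=(-1)^l\prod_j\ep(v_j).
\]
Since $\binom{-1}{l}=(-1)^l$, we obtain the following fact, which explains the notation.

\begin{lm}[Reciprocity]\label{lm:recip}
For $v\in T(W)$, the function $N\mapsto\ep(\pi_Nv)$ is a polynomial, and its value at $N=-1$ is $\ep(\bar v)$.
\end{lm}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The description of $W^{-1}$ as a graded space shows that it is of CFT-type, with $\ch W^{-1}=\sum_k(\ch W-1)^k$.

The modes of the one-letter word $\omega$ are the operators $\rho(L(n))$. For $n\ge-1$ they act letter by letter, because $L(n)\vac=0$. In particular $\rho(L(0))$ is the grading and $\rho(L(-1))$ is the translation operator. By \eqref{eq:inter},
\[
[\rho(L(m)),\rho(L(n))]=(m-n)\rho(L(m+n))+\frac{m^3-m}{12}\,\delta_{m+n,0}\,c\,\rho(\Id_W).
\]
Here $\rho(\Id_W)$ is the vertex operator of the one-letter word $\vac$, which equals $-\emp$ in $W^{-1}$. So $\omega$ is a Virasoro element of central charge $-c$.

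Let $W$ be self-dual. Then $L(1)$ kills $(W^{-1})_1=W_1$, so $W^{-1}$ has a normalized invariant form. This form is expressed through $\ep$, the products, $L(0)$ and $L(1)$. Hence by Lemma~\ref{lm:recip}, $(\bar u,\bar v)$ is the value of the polynomial $(\pi_Nu,\pi_Nv)$ at $N=-1$. For words of lengths $k$ and $l$ with letters in $W_+$, this polynomial is $\delta_{kl}\binom Nk\prod_j(u_j,v_j)$. Therefore
\begin{equation}\label{eq:form}
(\bar u,\bar v)=\delta_{kl}(-1)^k\prod_j(u_j,v_j).
\end{equation}
This form is nondegenerate, so $W^{-1}$ is simple and self-dual.
\end{proof}

\subsection{Marked words}\label{ss:marked}
Put $H=W^{-1}$ and
\[
\bT_n=T(W)\ot\big(W\ot T(W)\big)^{\ot n},\qquad V^{(n)}=H\ot(W\ot H)^{\ot n}.
\]
We regard a pure tensor in $\bT_n$ as one word with $n$ \name{marked letters}, namely those in the factors $W$. For $N=(N_0,\dots,N_n)$, the homomorphism $\pi_N=\pi_{N_0}\ot\Id\ot\cdots\ot\Id\ot\pi_{N_n}$ maps $\bT_n$ to a chain with $n$ \name{marked sites}. These maps are jointly injective. Lemma~\ref{lm:recip} holds for the quotient map $\bT_n\to V^{(n)}$, with $N=(-1,\dots,-1)$.

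Define $\Delta:T(W)\to\bT_1$ by placing a mark in every gap and on every letter:
\[
\Delta(v)=\sum_{v=v'|v''}v'\ot\vac\ot v''+\sum_{v=v'|a|v''}v'\ot a\ot v''.
\]

\begin{lm}\label{lm:Delta}
The map $\Delta$ is a homomorphism, and it descends to a homomorphism $H\to V^{(1)}$. If $W$ is a VOA, it preserves the Virasoro elements.
\end{lm}
\begin{proof}
We have $\pi_{(N_0,N_1)}\Delta=\pi_{N_0+1+N_1}$, so $\Delta$ is a homomorphism. In $\Delta(u|\vac|v+u|v)$, the terms with the mark strictly between $u$ and $v$ add up to
\[
u\ot\vac\ot(\vac|v+v)+(u|\vac+u)\ot\vac\ot v.
\]
The remaining terms pair off into tensors whose first or last factor lies in $\cJ$. So $\Delta$ descends. Finally, $\Delta(\omega)$ is the sum of the Virasoro elements of the three factors.
\end{proof}

Let $\sigma:[n]\to[k]$ be strictly increasing. Repeated application of $\Delta$ gives a homomorphism $\Delta_\sigma:\bT_n\to\bT_k$ that makes the $l$-th mark the $\sigma(l)$-th mark. It is characterized by $\pi_N\Delta_\sigma=\pi_{N'}$, where $N'$ describes the same chain with the marks outside the image of $\sigma$ forgotten. So these maps are compatible with composition. They descend to maps $V^{(n)}\to V^{(k)}$. In particular every $V^{(n)}$ is an $H$-module, and every $\Delta_\sigma$ is $H$-linear.

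Suppose that $W$ is self-dual. Let $F\subset W$ be a finite-dimensional subspace containing $\vac$ and the letters of $x\in\bT_n$, and let $\xi:F^{\ot k}\to W^{\ot k}$ be linear. By Lemma~\ref{lm:basic}(2), $\xi$ is the restriction of a finite sum $\sum u(j)$ with $u\in W^{\ot k}$. Put $\rho(\xi)x=\sum u_jx$. Then
\begin{equation}\label{eq:inter2}
\pi_N\,\rho(\xi)x=\rho_N(\xi)\,\pi_Nx.
\end{equation}
So $\rho(\xi)x$ is independent of the choices and can be computed on chains. By construction, its class lies in the $H$-submodule generated by $\bar x$.

\section{Solving the modified equation by inverse VOAs}\label{s:sol}

We first construct the triangular decomposition of $V^{(1)}$. We then show that the splitting on which it rests is universal.

\subsection{The explicit solution}
Define a homomorphism $j^+:T(W)\to W\ot H$ by applying $\Delta$, then $\pi_0$ on the first factor, and the quotient map on the last. Explicitly,
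\[
j^+(\emp)=\vac\ot\emp,\qquad j^+(a|v)=\vac\ot a|v+a\ot v.
\]
The nonempty words span the ideal $\ker\pi_0$. So their image $S^+$ is an ideal of the subalgebra $j^+(T(W))$. Note that $j^+(\vac|v)=0$, and that $j^+(a|v)$ depends only on $a$ and $\bar v$. Hence $S^+$ is spanned by the images of the nonempty words in $W_+$. Exchanging left and right gives $S^-\subset H\ot W$.

For the rest of this subsection let $W\ne\C\vac$ be self-dual, and put
\[
V=V^{(1)},\qquad V^+=H\ot S^+,\qquad V^-=S^-\ot H.
\]
For a word $w$ of length $k$, list the $2k+1$ terms of $\Delta(w)$ from left to right as
\begin{align*}
w[2i]&=(w_1|\cdots|w_i)\ot\vac\ot(w_{i+1}|\cdots|w_k),\\
w[2i-1]&=(w_1|\cdots|w_{i-1})\ot w_i\ot(w_{i+1}|\cdots|w_k).
\end{align*}
Fix a homogeneous basis of $W_+$. For a word $w$ in this basis, let $w^\vee$ be the word of dual basis vectors and let $|w|$ be its length. Define
\begin{equation}\label{eq:r}
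r=\sum_w(-1)^{|w|}\sum_{p,q=0}^{2|w|}\sgn(p-q)\;w[p]\ot w^\vee[q]\ \in\ \prod_nV_n\ot V_n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We identify $H$ with $\Delta(H)$. Since $\Delta(v)=\sum_{v=v'|v''}v'\ot j^+(v'')$, the subalgebra $H\ot j^+(T(W))$ contains $\Delta(H)$, and $V^+$ is an ideal of it. Hence $V^+$ is a subalgebra and an $H$-submodule. By symmetry, so is $V^-$.

The vectors $w[p]$, with $w$ a basis word, form a basis of $V$. By \eqref{eq:form}, the only nonzero pairings between this basis and the vectors $w^\vee[q]$ are
\begin{equation}\label{eq:form1}
(w[p],w^\vee[p])=(-1)^{|w|+p}.
\end{equation}
The space $H$ is spanned by the vectors $\sum_pw[p]$. The spaces $V^+$ and $V^-$ are spanned by the vectors $w[q]+w[q+1]$ with $q$ even and $q$ odd, respectively. For fixed $w$, the latter vectors form a basis of the kernel of the functional $w[p]\mapsto(-1)^p$, and this functional takes the value $1$ on $\sum_pw[p]$. Thus $V=V^-\oplus H\oplus V^+$. By \eqref{eq:form1}, the spaces $V^\pm$ are isotropic and orthogonal to $H$.

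The operator attached to \eqref{eq:r} is
\begin{equation}\label{eq:R}
R\,w[q]=(-1)^q\sum_p\sgn(p-q)\,w[p].
\end{equation}
It kills $\sum_qw[q]$ and multiplies $w[q]+w[q+1]$ by $(-1)^q$. So $r$ is a solution by Proposition~\ref{prop:tri}.

Next we show that $V^+$ is an irreducible $H$-module. Put $w\br i=w[2i-2]+w[2i-1]$. Its class in $V$ is zero if $w_i=\vac$. Let $0\ne x\in V^+$, written in terms of words in $W_+$, and let $\sum_ix^{(i)}\br i$ with $x^{(i)}\in W_+^{\ot k}$ be its longest component. Choose $i$, and functionals $\lambda_1,\dots,\lambda_k$ on $W$ vanishing on $\vac$, such that $(\lambda_1\ot\cdots\ot\lambda_k)(x^{(i)})=1$. Fix $0\ne a\in W_+$, and let $\xi=\xi_1\ot\cdots\ot\xi_k$ with
\[
\xi_i=\lambda_i(\cdot)a,\qquad \xi_j=\lambda_j(\cdot)\vac\quad(j\ne i).
\]
On a chain, each $\xi_j$ has to act at a site carrying a letter. So $\rho(\xi)$ kills the shorter components of $x$, and sends $w\br j$ to $(\xi w)\br j$ when $|w|=k$. Hence $\rho(\xi)x=(-1)^{k-1}a\br1$ in $V$.

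Now let $w$ be any nonempty word in $W_+$ and $1\le i\le|w|$. Choose $\lambda$ with $\lambda(a)=1$ and $\lambda(\vac)=0$, and put $\xi_i=\lambda(\cdot)w_i$ and $\xi_j=\ep(\cdot)w_j$ for $j\ne i$. On a chain, $a\br1$ is the sum of all placements of $a$ at or to the right of the marked site. So $\rho(\xi)a\br1$ is the sum of all placements of $w$ with $w_i$ at or to the right of the marked site. That is,
\[
\rho(\xi)a\br1=w\br1+\cdots+w\br i.
\]
These vectors span $V^+$, so $x$ generates $V^+$.

Finally, for $0\neq x\in V^+$ let $V^+x=\mathrm{span}\{b_nx:b\in V^+,\ n\in\mathbb Z\}$. This is an $H$-submodule of $V^+$ by Lemma~\ref{lm:basic}(1), and it is nonzero by Lemma~\ref{lm:basic}(3). So $V^+x=V^+$, and $V^+$ is simple. Suppose that $V^+$ lay in the positive part of an ordered grading, and let $\gamma$ be the least degree occurring in $x$. Then $V^+x$ would only involve degrees greater than $\gamma$, contradicting $x\in V^+x$. The assertions on $V^-$ follow by symmetry.
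\end{proof}

\begin{example}
Let $\mathfrak g=W_1$, with Casimir tensor $\Omega$. Then $V_1=\mathfrak g[0]\oplus\mathfrak g[1]\oplus\mathfrak g[2]$, the subalgebra $H_1$ is the diagonal, and the first level of $r$ is $\sum_{p<q}(\Omega_{pq}-\Omega_{qp})$. If $W$ is the moonshine module, then $V$ is a simple VOA of central charge $-24$ with $V_1=0$. In that case the nonzero solution $r$ is invisible on the first level.
\end{example}

\subsection{Free Rota-Baxter vertex algebras}
Let $W$ be any vertex algebra of CFT-type. The formula for $j^+$ shows that $W\ot W^{-1}=S^+\oplus(\vac\ot W^{-1})$. The corresponding RBO is
\begin{equation}\label{eq:P}
P(a\ot v)=-\vac\ot a|v.
\end{equation}
Part (1) of the next theorem is the analog of the universal property in~\cite{GK}.

\begin{thm}\label{thm:free}
Let a vertex algebra $V=A\oplus B$ be the sum of two subalgebras with $\vac\in B$, and let $P$ be the projection onto $B$.
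\begin{enumerate}
\item Every homomorphism $f:W\to V$ whose image commutes with $B$ extends uniquely to a homomorphism $W\ot W^{-1}\to V$ that intertwines the operators $P$.
\item Suppose that $V$ is a simple VOA of CFT-type, that $A$ and $B$ are graded, and that $B$ is simple. If $f$ is the inclusion of the commutant $W$ of $B$, then this extension is injective.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The map $\mu:W\ot B\to V$, $a\ot b\mapsto f(a)_{-1}b$, is a homomorphism. By \eqref{eq:P}, the extension must be $a\ot v\mapsto\mu(a\ot\psi(v))$, where $\psi:T(W)\to B$ is defined by
\[
\psi(\emp)=\vac,\qquad \psi(a|v)=-P\mu(a\ot\psi(v)).
\]
Since $\psi(\vac|v)=-\psi(v)$, the map $\psi$ vanishes on $\cJ$. It remains to prove $Y(\psi u,z)\psi v=\psi(Y(u,z)v)$. By induction $\psi$ commutes with $D$, which settles the case where $u$ or $v$ is empty. Now apply \eqref{eq:rb} to $x=\mu(a\ot\psi u)$ and $y=\mu(b\ot\psi v)$. This gives
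\begin{align*}
Y(\psi(a|u),z)\psi(b|v)=-P\mu\big(&b\ot Y(\psi(a|u),z)\psi v+e^{zD}a\ot Y(\psi u,z)\psi(b|v)\\
&+Y(a,z)b\ot Y(\psi u,z)\psi v\big).
\end{align*}
By induction on the total length and \eqref{eq:rec}, the right side is $\psi(Y(a|u,z)(b|v))$.

(2) Since $B$ is simple, the $B$-submodule $\ker\mu$ has the form $W'\ot B$. As $\mu(a\ot\vac)=a$, the map $\mu$ is injective. Let $K=\mu(W_+\ot B)$, which is a $B$-submodule of $V_+$, and let $x\in A\cap K$. The modes of $A$ send $x$ into $A\subset V_+$, and those of $B$ send it into $K\subset V_+$. So no sum of modes sends $x$ to $\vac$, and $x=0$ by Lemma~\ref{lm:basic}(2). Thus $P\mu$ is injective on $W_+\ot B$. The recursion for $\psi$ now shows, by induction on the weight, that $\psi$ is injective on $\bigoplus_kW_+^{\ot k}$.
\end{proof}

\begin{coro}
In the situation of Theorem~\ref{thm:free}(2), suppose that the commutant of $B$ is not $\C\vac$. Then $\dim V_n$ grows at least exponentially. In particular, $V$ is not strongly finitely generated.
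\end{coro}
\begin{proof}
The commutant contains a nonzero vector $w$ of some weight $d>0$, and $Dw\ne0$. So $\ch V$ dominates $1/(1-q^d-q^{d+1})$ coefficientwise. A strongly finitely generated VOA of CFT-type has $\dim V_n\le e^{O(\sqrt n)}$.
\end{proof}

\section{Relations with the Delannoy category}\label{s:del}

We first prove a density theorem that holds for every self-dual VOA. Applied to the tensor powers of $W$, it reduces the conformal blocks of $W^{-1}$ to a count of lattice paths.

\subsection{A density theorem on the sphere}
Fix $m\ge2$, distinct points $p_1,\dots,p_{m-1}\in\C$, and $p_m=\infty$. Let $\cO$ be the ring of rational functions of $t$ with poles only at these points. Let $U$ be a self-dual VOA. Put $Y_i(a,t)=Y(a,t-p_i)$ for $i<m$, and $Y_m(a,t)=Y^\circ(a,t)$. On any $U$-module define
\[
(a\ot f)_i=\Res_{t=p_i}f(t)Y_i(a,t)\,dt,\qquad a\in U,\ f\in\cO.
\]
For modules $M_1,\dots,M_m$, the space of \name{coinvariants} is the quotient of $M_1\ot\cdots\ot M_m$ by the images of all operators $\sum_i(a\ot f)_i$, where the $i$-th term acts on $M_i$. A \name{conformal block} is a functional on this quotient. A superscript $(i)$ will indicate the action on the $i$-th factor.

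The vacuum correlation function
\[
\Phi(v_1,\dots,v_m)=\big(v_m,Y(v_1,p_1)\cdots Y(v_{m-1},p_{m-1})\vac\big)
\]
is understood as the value of a rational function. For $x\in U^{\ot m}$, inserting one more operator $Y(a,t)$ gives a function $g_x(a;t)\in\cO$. Its expansion at $p_i$ is $\Phi(Y_i(a,t)^{(i)}x)$, by \cite[\S3.5]{FHL}. So $\Phi$ is a conformal block by the residue theorem.

\begin{lm}\label{lm:nd}
Fix $i$, and finite-dimensional subspaces $F_j\subset U$ for $j\ne i$. Every functional on $\bigotimes_{j\ne i}F_j$ is obtained by inserting a suitable vector into the $i$-th argument of $\Phi$.
\end{lm}
\begin{proof}
Let $K\subset\bigotimes_{j\ne i}U$ consist of the tensors on which all these functionals vanish. We must show $K=0$. An element of $\cO$ can have any prescribed finite Laurent expansions at the points $p_j$, $j\ne i$. Since $\Phi$ is a block, it follows that $K$ is stable under the modes in each factor. By Lemma~\ref{lm:basic}(2), $K$ is zero or everything. But $\Phi(\vac,\dots,\vac)=1$.
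\end{proof}

The next result says that the invariance of $\Phi$ is the only constraint on the operators $(a\ot f)_i$. Its proof is a variant of the propagation of vacua~\cite{TUY,FBZ}.

\begin{prop}\label{prop:dense}
Let $F_1,\dots,F_m\subset U$ be finite-dimensional. Let $\xi_i:F_i\to U$ be linear maps with $\sum_i\Phi\circ\xi_i^{(i)}=0$ on $F_1\ot\cdots\ot F_m$. Then there is $\zeta\in U\ot\cO$ such that $\zeta_i|_{F_i}=\xi_i$ for all $i$.
\end{prop}
\begin{proof}
Let $\lambda=(\lambda_i)$ be a functional on $\bigoplus_i\Hom(F_i,U)$ that vanishes on the image of $U\ot\cO$. It suffices to find $x\in\bigotimes_iF_i$ such that $\lambda_i(\xi)=\Phi(\xi^{(i)}x)$ for all $i$ and all $\xi\in\Hom(F_i,U)$.

The strong residue theorem states that Laurent series at the $p_i$ whose total residue against every $f\,dt$, $f\in\cO$, is zero are the expansions of one element of $\cO$. So there is $g(a;t)\in\cO$ with expansion $\lambda_i(Y_i(a,t))$ at each $p_i$. If $C$ bounds the weights occurring in $F_m$, the expansion at $\infty$ gives
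\begin{equation}\label{eq:deg}
\deg g(a;t)\le C-\wt a.
\end{equation}

\emph{Step 1. We extend $g$ to several variables.} Let $a_1,\dots,a_s$ be homogeneous, and put
\[
Q=\prod_{k<l}(t_k-t_l)^N\prod_{k}\prod_{i<m}(t_k-p_i)^{n(a_k)}.
\]
Here $N$ bounds the orders of locality among the $a_k$, and $n(a)$ bounds the pole order of $Y(a,z)$ on $F_1,\dots,F_{m-1}$. For $i<m$, the series
\begin{equation}\label{eq:local}
Q\cdot\lambda_i\big(Y_i(a_1,t_1)\cdots Y_i(a_s,t_s)\big)
\end{equation}
is a power series in the variables $t_k-p_i$. By associativity, the substitution $t_k=t+y_k$ turns it into the expansion at $t=p_i$ of
\[
\widehat G=Q\cdot g\big(Y(a_1,y_1)\cdots Y(a_s,y_s)\vac;t\big)\in\cO[[y_1,\dots,y_s]].
\]
So the coefficients of $\widehat G$ are regular at all finite points, that is, they are polynomials in $t$. By \eqref{eq:deg}, every monomial of $\widehat G$ has total degree at most $\deg Q+C-\sum_k\wt a_k$ in $t,y_1,\dots,y_s$. Hence $\widehat G$ is a polynomial. By comparison with \eqref{eq:local}, it is a polynomial in $t_1,\dots,t_s$.

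Put $G(a_1,\dots,a_s;t_1,\dots,t_s)=\widehat G/Q$. This rational function has the expansion $\lambda_i(Y_i(a_1,t_1)\cdots Y_i(a_s,t_s))$ at each finite $p_i$. The expansion at $p_1$ shows that $G$ is symmetric in the pairs $(a_k,t_k)$, and that
\begin{equation}\label{eq:ope}
G(a_1,\dots,a_l,\dots;t+y_1,\dots,t+y_l,\dots)=G\big(Y(a_1,y_1)\cdots Y(a_l,y_l)\vac,\dots;t,\dots\big)
\end{equation}
for $l\le s$, after expansion in $y_1,\dots,y_l$.

\emph{Step 2. We remove the poles at the finite points.} For $i<m$ and a mode $b_n$, define
\[
(b_n^{(i)}G)(a_1,\dots,a_s)=\Res_{t=p_i}(t-p_i)^nG(a_1,\dots,a_s,b;t_1,\dots,t_s,t)\,dt.
\]
This is again a symmetric family of rational functions satisfying \eqref{eq:ope}, with poles only on $t_k=t_l$ and $t_k=p_j$. So these operations can be iterated, and those at distinct points commute. In the expansion at $p_i$, the operation $b_n^{(i)}$ inserts $b_n$ immediately to the right of the vertex operators. Consequently, a noncommutative polynomial in the modes that vanishes on $F_i$ annihilates $G$ when applied at $p_i$.

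For $i<m$ choose a basis $(v_{i\alpha})$ of $F_i$. By Lemma~\ref{lm:basic}(2) there are sums of modes $\eta_{i\alpha}$ with $\eta_{i\alpha}v_{i\beta}=\delta_{\alpha\beta}\vac$. On $F_i$ we have $\sum_\alpha(v_{i\alpha})_{-1}\eta_{i\alpha}=\Id$, and $b_n\eta_{i\alpha}=0$ for $n\ge0$. Therefore
\begin{equation}\label{eq:Gdec}
G=\sum_{\alpha=(\alpha_1,\dots,\alpha_{m-1})}\ \prod_{i<m}(v_{i\alpha_i})_{-1}^{(i)}\,G_\alpha,\qquad G_\alpha=\prod_{i<m}\eta_{i\alpha_i}^{(i)}\,G,
\end{equation}
and $G_\alpha$ has no poles on $t_k=p_i$.

In particular $G_\alpha(a;t)$ is a polynomial. It is obtained from $G$ by inserting finitely many fixed vectors $b$, whose exponents $n(b)$ do not depend on $a$. So the degree bound in Step 1 gives $\deg G_\alpha(a;t)\le C'-\wt a$, with $C'$ independent of $a$. Hence $G_\alpha(a;0)=(u_\alpha,a)$ for some $u_\alpha\in U$. Taking $l=s$ and $t=0$ in \eqref{eq:ope} yields
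\[
G_\alpha(a_1,\dots,a_s;t_1,\dots,t_s)=\big(u_\alpha,Y(a_1,t_1)\cdots Y(a_s,t_s)\vac\big).
\]
Now \eqref{eq:Gdec} shows that $g=g_x$ for $x=\sum_\alpha v_{1\alpha_1}\ot\cdots\ot v_{m-1,\alpha_{m-1}}\ot u_\alpha$.

\emph{Step 3. We identify $\lambda$.} The coefficients of the operators $Y^\circ(a,t)$ have the same span as the modes. So comparing the expansions of $g=g_x$ gives $\lambda_i(\xi|_{F_i})=\Phi(\xi^{(i)}x)$ for every $i\le m$ and every sum of modes $\xi$.

Let $\nu$ be a functional on $U$ vanishing on $F_m$, and let $v\in U$. Choose $\xi$ equal to $\nu(\cdot)v$ on $F_m$ and on all $u_\alpha$. Then
\[
\sum_\alpha\nu(u_\alpha)\,\Phi(v_{1\alpha_1},\dots,v_{m-1,\alpha_{m-1}},v)=0.
\]
As $v$ is arbitrary, Lemma~\ref{lm:nd} gives $\nu(u_\alpha)=0$. Thus $u_\alpha\in F_m$, and $x\in\bigotimes_iF_i$. By Lemma~\ref{lm:basic}(2), this $x$ has the required property.
\end{proof}

\subsection{Conformal blocks and Delannoy paths}
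From now on $W\neq\C\vac$ is self-dual and $H=W^{-1}$. The space $W_+$ is infinite-dimensional, since $D$ is injective on it. Put $e_0=\vac$ and choose linearly independent $e_1,e_2,\ldots\in W_+$. Let
\[
\mathbf e_n=\emp\ot e_1\ot\emp\ot\cdots\ot e_n\ot\emp\in\bT_n,
\]
and let $e_0^*,\dots,e_n^*$ be the dual basis on the span of $e_0,\dots,e_n$.

\begin{lm}\label{lm:tags}
Let $\xi=\bigotimes_{j=1}^ke_{l_j}^*(\cdot)w_j$, where $0\le l_j\le n$ and $w_j\in W$.
\begin{enumerate}
\item $\rho(\xi)\mathbf e_n=0$ unless the nonzero $l_j$ are strictly increasing.
\item If the nonzero $l_j$ are $1,\dots,n$ in this order, then $\rho(\xi)\mathbf e_n$ is the word $w_1|\cdots|w_k$ in which the letters with $l_j\ne0$ are marked.
\item If $l\in[n]$ is not among the $l_j$, then $\rho(\xi)\mathbf e_n=\sum\rho(\xi')\mathbf e_n$, where $\xi'$ runs over the $k+1$ ways of inserting the factor $e_l^*(\cdot)e_l$ into $\xi$.
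\end{enumerate}
In particular, $\mathbf e_n$ generates the $H$-module $V^{(n)}$.
\end{lm}
\begin{proof}
Use \eqref{eq:inter2}. The vector $\pi_N\mathbf e_n$ has $e_l$ at the $l$-th marked site and $\vac$ elsewhere. So the $j$-th factor of $\xi$ must act at the $l_j$-th marked site if $l_j\neq0$, and at an unmarked site otherwise. This gives (1) and (2). In (3), adjoining the $l$-th marked site to $I$ is a bijection between the terms of the two sides.
\end{proof}

\begin{df}
A \name{Delannoy path} of type $(n_1,\dots,n_m)$ is a tuple $\sigma$ of strictly increasing maps $\sigma_i:[n_i]\to[k]$, for some $k$, whose images cover $[k]$.
\end{df}

Each path defines a conformal block for the $H$-modules $V^{(n_i)}$, namely
\[
\Phi_\sigma(x_1,\dots,x_m)=\Phi(\Delta_{\sigma_1}x_1,\dots,\Delta_{\sigma_m}x_m),
\]
where the right side is the vacuum correlation function of $V^{(k)}$.

\begin{thm}\label{thm:blocks}
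The $\Phi_\sigma$ form a basis of the space of conformal blocks for the $H$-modules $V^{(n_1)},\dots,V^{(n_m)}$.
\end{thm}
\begin{proof}
Let $\mathcal Q$ be the space of coinvariants. We write elements of $\bigotimes_i\bT_{n_i}$ for their classes in $\mathcal Q$. For $u\in W^{\ot k}$, the operator $(\bar u\ot f)_i$ on $V^{(n_i)}$ is $\rho$ of the operator $(u\ot f)_i$ on $W^{\ot k}$. For $i=m$ this uses that $L(0)$ and $L(1)$ act letter by letter. So Proposition~\ref{prop:dense} for $U=W^{\ot k}$ gives the following rule.

\smallskip
\noindent$(*)$ Let $F_i'\subset W$ be a finite-dimensional subspace containing $\vac$ and the letters of $x_i\in\bT_{n_i}$. If the maps $\xi_i:(F_i')^{\ot k}\to W^{\ot k}$ satisfy $\sum_i\Phi\circ\xi_i^{(i)}=0$, then $\sum_i\rho(\xi_i)^{(i)}(x_1\ot\cdots\ot x_m)=0$ in $\mathcal Q$.
\smallskip

\emph{Step 1. A spanning set.} Let $F_i=\mathrm{span}(e_0,\dots,e_{n_i})$, $F=\bigotimes_iF_i$ and $\mathbf e=\mathbf e_{n_1}\ot\cdots\ot\mathbf e_{n_m}$. By Lemma~\ref{lm:nd}, the map
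\[
\beta_i:\Hom(F_i,W)\to F^*,\qquad\xi\mapsto\Phi\circ\xi^{(i)},
\]
is onto. The correlation function of $W^{\ot k}$ is the product of those of its factors. So by $(*)$, for $\xi\in\Hom(F_i,W)^{\ot k}$ the class of $\rho(\xi)^{(i)}\mathbf e$ depends only on $\beta_i^{\ot k}(\xi)$, and not on $i$. This defines a linear map
\[
\Theta:\bigoplus_k(F^*)^{\ot k}\to\mathcal Q.
\]
This map is onto. Indeed, by Lemma~\ref{lm:tags}(2), every marked word in the $i$-th factor has the form $\rho(\xi)\mathbf e_{n_i}$. For $i>1$, Lemma~\ref{lm:nd} for $W^{\ot k}$ and $(*)$ let us trade this $\rho(\xi)$ for an operator on the first factor, leaving the other factors unchanged. So $\mathcal Q$ is spanned by $\bT_{n_1}\ot\mathbf e_{n_2}\ot\cdots\ot\mathbf e_{n_m}$, which lies in the image of $\Theta$.

The dual basis of $F^*$ is indexed by columns $\tau=(\tau_1,\dots,\tau_m)$ with $0\le\tau_i\le n_i$. Thus $\mathcal Q$ is spanned by the classes $\Theta(\Gamma)$, where $\Gamma$ is a matrix made of such columns. For each $i$, Lemma~\ref{lm:nd} shows that a column $\tau$ equals $\beta_i(e_{\tau_i}^*(\cdot)w)$ for some $w\in W$. So Lemma~\ref{lm:tags} can be applied to any row of $\Gamma$.

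\emph{Step 2. Reduction to paths.} By Lemma~\ref{lm:tags}(1), $\Theta(\Gamma)=0$ unless the nonzero entries of each row are strictly increasing. Call $\Gamma$ \emph{complete} if, for every $i$, the nonzero entries of row $i$ are $1,\dots,n_i$ in this order.

Suppose that $l\in[n_i]$ is missing from row $i$. The functional $\beta_i(e_l^*(\cdot)e_l)$ is a combination of columns with $\tau_i=l$. So Lemma~\ref{lm:tags}(3) expresses $\Theta(\Gamma)$ through matrices with more nonzero entries. Matrices with more than $\sum_in_i$ nonzero entries give zero. Hence the complete matrices span $\mathcal Q$.

Suppose that a complete matrix $\Gamma$ has a zero column. The functional $\beta_1(e_0^*(\cdot)\vac)$ is the zero column plus a combination of nonzero columns. Substituting any of the latter into $\Gamma$ repeats an entry in some row, and so gives zero. We may therefore represent the zero column by the factor $e_0^*(\cdot)\vac$. By Lemma~\ref{lm:tags}(2), this factor produces an unmarked letter $\vac$, which can be deleted at the cost of a sign. Thus deleting the zero column only changes the sign of $\Theta(\Gamma)$.

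So $\mathcal Q$ is spanned by the complete matrices without zero columns. These are exactly the matrices $\Gamma_\sigma$ of Delannoy paths, where $\Gamma_\sigma$ has the entry $l$ in row $i$ and column $\sigma_i(l)$, and zeros elsewhere.

\emph{Step 3. Independence.} It remains to prove $\Phi_\sigma(\Theta(\Gamma_{\sigma'}))=\delta_{\sigma\sigma'}$. A vacuum correlation function of homogeneous vectors is obtained by applying $\ep$ to a linear combination of iterated products of these vectors and their $L(1)$-images. The coefficients depend only on the weights and the points, because the pole orders are bounded by the weights. So by reciprocity we may compute on chains with $k$ marked sites, where $[k]$ is the target of $\sigma$.

The vector $\pi_N\Delta_{\sigma_i}\mathbf e_{n_i}$ has $e_l$ at the marked site $\sigma_i(l)$, and $\vac$ elsewhere. Together, these $m$ vectors display the columns of $\Gamma_\sigma$ at the marked sites and zero columns at all other sites. Write $\Theta(\Gamma_{\sigma'})=\rho(\xi)^{(1)}\mathbf e$. Since $\Phi$ factors over the sites, the term $\xi^I$ contributes zero unless the columns at the sites in $I$ are those of $\Gamma_{\sigma'}$. Both matrices are complete and have no zero column. So this happens only if $\sigma=\sigma'$ and $I$ is the set of marked sites, and then the contribution is $1$. The result is $\delta_{\sigma\sigma'}$ for every $N$, and hence for $N=(-1,\dots,-1)$.
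\end{proof}

\begin{coro}\label{co:bell}
The space of conformal blocks for $m$ copies of the $H$-module $V^{(1)}$ has dimension equal to the number of ordered set partitions of $[m]$. These dimensions are $3,13,75,541,\dots$ for $m=2,3,4,5,\dots$, and they are at least $m!$.
\end{coro}

By contrast, the invariants in the $m$-th tensor power of a finite-dimensional representation of a group, supergroup or Hopf algebra grow at most exponentially in $m$.

\subsection{The tensor equivalence}
We recall the definition from~\cite{HS,HSS}. The group $\Aut(\R,<)$ acts on $\R^{(n)}=\{x_1<\dots<x_n\}$. Let $Z,Z'$ denote finite disjoint unions of such sets. This class is closed under products, and every equivariant map $\R^{(k)}\to\R^{(n)}$ is a coordinate projection.

Consider the category with objects $\cC(Z)$, whose morphisms $\cC(Z)\to\cC(Z')$ are the invariant functions on $Z'\times Z$. They are composed as integral kernels for the Euler measure, which gives an open $d$-cell the mass $(-1)^d$. The tensor product is $\cC(Z)\ot\cC(Z')=\cC(Z\times Z')$. An equivariant map $f$ defines a pullback $f^*$ and a pushforward $f_*$, and the indicator function of an orbit is a pullback followed by a pushforward. The \name{Delannoy category} $\cD$ is the Karoubian envelope of this category. It is a semisimple rigid symmetric tensor category \cite[\S1.1]{HSS}.

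Define a functor $M$ from $\cD$ to vector spaces by
\[
M(\cC(Z))=M(Z)=\bigoplus_{k\ge0}\big\{\text{invariant functions }Z\times\R^{(k)}\to W_+^{\ot k}\big\},
\]
with kernels acting on the variable in $Z$. An orbit on $\R^{(n)}\times\R^{(k)}$ is a way of placing $n$ marks on the letters and in the gaps of a word of length $k$. A mark in a gap carries the vector $\vac$. This identifies $M(\R^{(n)})$ with $V^{(n)}$, and pullbacks along coordinate projections with the maps $\Delta_\sigma$.

So each $M(Z)$ is a finite direct sum of self-dual VOAs containing $H$, and all pullbacks are homomorphisms. We obtain intertwining operators
\[
\cY(x_1,z)x_2=Y(\mathrm{pr}_1^*x_1,z)\,\mathrm{pr}_2^*x_2\in M(Z_1\times Z_2)((z)),\qquad x_i\in M(Z_i).
\]

\begin{thm}\label{thm:del}
\begin{enumerate}
\item $M$ is a fully faithful functor from $\cD$ to $H$-modules, and it takes simple objects to irreducible modules.
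\item The operators $\cY$ are natural, and so are defined for all pairs of objects of $\cD$. The map $\varphi\mapsto M(\varphi)\circ\cY$ is an isomorphism from $\Hom_\cD(X_1\ot X_2,X_3)$ onto the space of intertwining operators of type $\binom{M(X_3)}{M(X_1)\,M(X_2)}$.
\item In the essential image of $M$, the module $M(X_1\ot X_2)$ is the $P(z)$-tensor product of $M(X_1)$ and $M(X_2)$ in the sense of~\cite{HL}. The associativity and braiding isomorphisms are the images of those of $\cD$.
\end{enumerate}
\end{thm}
\begin{proof}
Pair two elements of $M(Z)$ by applying the form of $W_+^{\ot k}$, integrating over $Z\times\R^{(k)}$ and summing over $k$. An orbit with $n$ marks and $d$ unmarked letters has mass $(-1)^{n+d}$. So by \eqref{eq:form}, this pairing is $(-1)^n$ times the invariant form on each summand $V^{(n)}$. For $f:Z'\to Z$, Fubini's theorem shows that $f_*$ is adjoint to $f^*$. Hence both are maps of $M(Z)$-modules. In particular, $M$ takes all morphisms to $H$-module maps.

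In the same way, $M(\Id\ot\varphi)$ is linear over $M(Z_1)$ for each $\varphi:\cC(Z_2)\to\cC(Z_2')$. It commutes with $\mathrm{pr}_2^*$ by functoriality. So $\cY$ is natural in its second argument, and by skewsymmetry also in its first.

An $H$-module map $V^{(n_1)}\to V^{(n_2)}$ gives a conformal block at $(0,\infty)$, and it is determined by this block. An intertwining operator gives a conformal block at $(1,0,\infty)$, and it is likewise determined by it. The orbits on $\prod_i\R^{(n_i)}$ are the Delannoy paths $\sigma$. If $\varphi$ is the indicator function of the orbit $\sigma$, then by adjointness the block of $M(\varphi)$, respectively of $M(\varphi)\circ\cY$, is $\pm\Phi_\sigma$. So Theorem~\ref{thm:blocks} with $m=2$ and $m=3$ gives full faithfulness and (2) for the objects $\cC(\R^{(n)})$. Both statements pass to direct sums and summands.

To finish (1), let $x\in M(Z)$. Write $x=\sum_w\varphi_w\ot w$, where $w$ runs over finitely many distinct basis words and $\varphi_w:\cC(\R^{(|w|)})\to\cC(Z)$. Let $y\in\bigoplus_wV^{(|w|)}$ have as its $w$-component the word $w$ with all letters marked. Then $x=M(\varphi)y$ for $\varphi=(\varphi_w)$.

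Take a longest word $w$, and let $\xi=\bigotimes_jw_j^*(\cdot)e_j$. Here $w_j^*$ is $1$ on $w_j$, and vanishes on $\vac$ and on the other basis vectors. Then $\rho(\xi)y$ is $\mathbf e_{|w|}$ in the summand $w$, and zero in the other summands. By Lemma~\ref{lm:tags} and induction on the number of words, $y$ generates the whole direct sum. So $x$ generates $M(\mathrm{im}\,\varphi)$. If $X\subset\cC(Z)$ is simple and $0\neq x\in M(X)$, then $\mathrm{im}\,\varphi=X$ by faithfulness. This proves (1).

The first assertion of (3) is the universal property proved in (2). The product and the iterate of two operators $\cY$ are the product and the iterate of vertex operators in the single VOA $M(Z_1\times Z_2\times Z_3)$. So they converge to the same rational function. Similarly, skewsymmetry in $M(Z_1\times Z_2)$ identifies the braiding with the exchange of the two factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
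Since $\cD$ is semisimple, everything except the last assertion follows from Theorem~\ref{thm:del}. As a function of the marked point, $w[q]$ is the indicator function of an open interval when $q$ is even, and of a point when $q$ is odd. The mass of its support is therefore $(-1)^{q+1}$. The operator $\phi\mapsto\int\sgn(y-x)\phi(y)\,dy$ thus sends $w[q]$ to $(-1)^{q+1}\sum_p\sgn(q-p)w[p]$. Here the term $p=q$ is zero for an interval too, because the contributions of its two sides cancel. This is the operator \eqref{eq:R}.
\end{proof}

\end{document}
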